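# Characters of highest weight modules over symmetrizable Kac–Moody algebras are meromorphic functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gorelik and Kac proved that the character of a highest weight module of non-critical level over an affine Lie algebra is meromorphic on the interior of the complexified Tits cone. They left open the critical level and the case of other Kac–Moody algebras. We prove the statement for every symmetrizable Kac–Moody algebra and every highest weight. We also show that the coefficients of the Weyl numerator and the composition multiplicities of Verma modules at depth $\beta$ are at most $\exp(C\sqrt{\operatorname{ht}\beta})$, and that this order of growth is optimal. The method also gives meromorphic continuation of all highest weight characters and supercharacters of untwisted affine Lie superalgebras.

## 1. Introduction

### 1.1. Notation

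We follow [K]. Let $A=(a_{ij})_{i,j\in I}$ be a generalized Cartan matrix of size $n$, and let $\mathfrak g=\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n_+$ be its Kac–Moody algebra. Write $\alpha_i$, $\alpha_i^\vee$, $\Delta_+$ and $W$ for the simple roots, simple coroots, positive roots and Weyl group. Put $Q_+=\sum_i\mathbb Z_{\ge0}\alpha_i$. Fix a real realization $\mathfrak h_{\mathbb R}\subset\mathfrak h$, and elements $\rho\in\mathfrak h_{\mathbb R}^*$, $\rho^\vee\in\mathfrak h_{\mathbb R}$ with $\rho(\alpha_i^\vee)=\alpha_i(\rho^\vee)=1$. Put $\operatorname{ht}\beta=\beta(\rho^\vee)$ and
$$R=\prod_{\alpha\in\Delta_+}(1-e^{-\alpha})^{\operatorname{mult}\alpha},\qquad P=R^{-1}.$$
Let $M(\lambda)$ and $L(\lambda)$ be the Verma module and the simple module of highest weight $\lambda\in\mathfrak h^*$. The *numerator* of a subquotient $V$ of $M(\lambda)$ is
$$N_V=R\operatorname{ch}V=\sum_{\beta\in Q_+}c_V(\beta)e^{\lambda-\beta}.$$

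Let $\mathcal C=\{h\in\mathfrak h_{\mathbb R}:\alpha_i(h)>0\text{ for all }i\}$, and let $X=W\overline{\mathcal C}$ be the Tits cone. Put
$$Y=\Big\{h\in\mathfrak h_{\mathbb R}:\sum_{\alpha\in\Delta_+}(\operatorname{mult}\alpha)\,e^{-\alpha(h)}<\infty\Big\}.$$
Both $X$ and $Y$ are convex and $W$-invariant, with nonempty interiors $X^\circ$ and $Y^\circ$, and $Y\subset X$ [K, §§3.12, 10.6]. Set
$$\mathcal X=X^\circ+\mathrm i\,\mathfrak h_{\mathbb R},\qquad \mathcal Y=Y^\circ+\mathrm i\,\mathfrak h_{\mathbb R}.$$
Thus $\mathcal X$ is the interior of the complexified Tits cone. In affine type $\mathcal X=\mathcal Y=\{\operatorname{Re}\delta>0\}$. In symmetrizable indefinite type $\mathcal Y$ is strictly smaller than $\mathcal X$, because root multiplicities grow exponentially.

The series $P$, and hence $\operatorname{ch}V$, converges absolutely on $(Y^\circ\cap\mathcal C)+\mathrm i\,\mathfrak h_{\mathbb R}$. Analytic continuation is understood from this domain.

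### 1.2. Previous results

For symmetrizable $A$ and dominant integral $\lambda$, the Weyl–Kac formula shows that $\operatorname{ch}L(\lambda)$ is meromorphic on $\mathcal X$; see Kac and Peterson [KP, §2.4] and [K, Proposition 10.6].

The best general result we know for non-integrable modules is due to Gorelik and Kac [GK]. If $\mathfrak g$ is affine and $(\lambda+\rho,\delta)\ne0$, then $N_V$ is holomorphic on $\mathcal X$ for every quotient $V$ of $M(\lambda)$. Their proof uses the Kazhdan–Lusztig formula of Kashiwara and Tanisaki [KT]. They also treat rank two when $\lambda+\rho$ lies in the dual complexified Tits cone. At the critical level, continuation can be read off from explicit formulas for certain simple modules, such as those in [A] and [AF].

Three questions were left open in the literature.

1. Does the theorem hold at the critical level? See the end of the introduction of [GK].
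2. Does it hold beyond affine type? See the remark that ends §5 of [GK]. The Cartan matrix is assumed symmetrizable in that paper.
3. Does it hold for arbitrary highest weights over affine Lie superalgebras? Kac and Wakimoto record this as unknown in [KW, §2].

### 1.3. New results

We answer all three questions affirmatively. Put
$$m(\lambda)=\max\big(1,\ \max_i\,(-\operatorname{Re}\lambda(\alpha_i^\vee))\big).$$

**Theorem 1.** *Let $A$ be symmetrizable, let $\lambda\in\mathfrak h^*$ be arbitrary, and let $V$ be any subquotient of $M(\lambda)$.*

*(a) The series $N_V$ converges absolutely and locally uniformly on $\mathcal X$. Hence $\operatorname{ch}V$ extends to the meromorphic function $N_V/R$ on $\mathcal X$.*

*(b) There is a constant $C$, depending only on $A$, such that for all $\beta\in Q_+$*
$$\max\big(|c_V(\beta)|,\ [M(\lambda):L(\lambda-\beta)]\big)\le\exp\Big(C\sqrt{m(\lambda)\operatorname{ht}\beta}\Big).$$

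The domain of absolute convergence in (a) cannot be enlarged, even for the trivial module [K, Proposition 10.6]. In §7 we show that the order of growth in (b) is optimal.

Without symmetrizability we obtain continuation to $\mathcal Y$.

**Theorem 2.** *Let $A$ be any generalized Cartan matrix, and let $V$ be a subquotient of any Verma module. Then $N_V$ converges absolutely and locally uniformly on $\mathcal Y$. On $\mathcal Y$ the character has at most simple poles, along the hyperplanes $\alpha(h)\in2\pi\mathrm i\mathbb Z$ with $\alpha$ a real root. The character of a highest weight module is holomorphic on $\mathcal Y$ if and only if the module is integrable.*

For affine algebras at non-critical level, the last assertion is proved in [GK, §6].

For the third result, let $\mathfrak s$ be a basic classical Lie superalgebra or $\mathfrak{gl}(p|q)$, with Cartan subalgebra $\mathfrak t$ and any choice of positive roots. Let $\widehat{\mathfrak s}=\mathfrak s[t,t^{-1}]\oplus\mathbb CK\oplus\mathbb CD$ be its affinization, with the associated triangular decomposition. Let $R_{\bar0}$ be the product $\prod(1-e^{-\alpha})^{\operatorname{mult}\alpha}$ over the even positive roots of $\widehat{\mathfrak s}$. Put
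$$\Omega=\{h\in\mathfrak t\oplus\mathbb CK\oplus\mathbb CD:\operatorname{Re}\delta(h)>0\}.$$

**Theorem 3.** *Let $V$ be a subquotient of a Verma module over $\widehat{\mathfrak s}$, of any highest weight and level. Then $R_{\bar0}\operatorname{ch}V$ and $R_{\bar0}\operatorname{sch}V$ converge absolutely and locally uniformly on $\Omega$. Thus the character and supercharacter are meromorphic on $\Omega$. They have at most simple poles, along the hyperplanes $\alpha(h)\in2\pi\mathrm i\mathbb Z$ with $\alpha$ an even real root.*

### 1.4. Method

We use no formula for simple characters. In §2 we introduce a nonnegative majorant for all numerators and prove an inequality for it under simple reflections. The tool is localization at a root vector followed by a twist. This is Arkhipov's twisting functor in rank one (see [AS]); the use of such localizations goes back to Deodhar [D] and Mathieu [M].

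The inequality gives Theorems 2 and 3. To pass from $\mathcal Y$ to $\mathcal X$, we combine it with the Casimir identity and an estimate for $P$. The Casimir identity forces the large coordinates of a suitably reflected depth to lie on affine subdiagrams, where the partition function grows slowly.

We use two elementary facts throughout.

* **(E1)** The set where a series $\sum c_\mu e^{\mu}$ converges absolutely is convex, and convergence is locally uniform on its interior. Indeed, on a simplex, $|e^{\mu}|$ is bounded by the sum of its values at the vertices.
* **(E2)** A convex set containing a dense subset of an open set $U$ contains $U$.

## 2. A reflection inequality

We work in a setting that includes both Kac–Moody algebras and the even part of $\widehat{\mathfrak s}$.

### 2.1. Setting

Let $\mathfrak g=\mathfrak h\oplus\bigoplus_{\alpha\in\Delta}\mathfrak g_\alpha$ be a complex Lie algebra with a root decomposition, where $\mathfrak h$ is abelian and finite-dimensional. Assume that $\operatorname{mult}\alpha=\dim\mathfrak g_\alpha=\dim\mathfrak g_{-\alpha}$ is finite. Assume also that for some $h_0\in\mathfrak h$ the function $\deg\mu=\operatorname{Re}\mu(h_0)$ vanishes on no root, and that each bounded interval contains the degrees of only finitely many roots. For a Kac–Moody algebra take $h_0=\rho^\vee$.

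Let $\Delta_+$ be the set of roots of positive degree, and let $Q_+$ be the monoid it generates. Define $R$, $P$, $M(\lambda)$ and $L(\lambda)$ as before.

Let $\mathcal O$ be the category of weight modules $V$ such that $\sum_{\deg\mu\ge t}\dim V_\mu<\infty$ for every real $t$. For $V\in\mathcal O$ put $N_V=R\operatorname{ch}V$, and write $N_V[\nu]$ for the coefficient of $e^\nu$.

For each $t$, a module $V\in\mathcal O$ has a finite filtration in which every factor either is some $L(\mu)$ or has no weight of degree $\ge t$. This is the usual *local composition series* [K, Lemma 9.6]. To construct it, take the highest weight submodule $U$ generated by a weight vector of maximal degree, and its maximal proper submodule $U'$. Then apply induction on $\sum_{\deg\mu\ge t}\dim V_\mu$ to $U'$ and $V/U$.

It follows that $\operatorname{ch}V=\sum_\mu[V:L(\mu)]\operatorname{ch}L(\mu)$ with nonnegative integer multiplicities. By unitriangularity, these depend only on $\operatorname{ch}V$, and they do so additively.

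### 2.2. The majorant

For $V\in\mathcal O$ define the finite sum
$$a(V,\nu)=\sum_\mu[V:L(\mu)]\,\big|N_{L(\mu)}[\nu]\big|,$$
and put $a(\lambda,\nu)=a(M(\lambda),\nu)$. The function $a(V,\nu)$ is nonnegative and additive in $\operatorname{ch}V$. In particular it does not increase on passing to a subquotient. Clearly
$$|N_V[\nu]|\le a(V,\nu),\qquad [V:L(\nu)]\le a(V,\nu).\tag{1}$$
The coefficients of $R$ are bounded in absolute value by those of $P$. Hence, coefficientwise,
$$\sum_\nu a(\lambda,\nu)e^\nu\le P\operatorname{ch}M(\lambda)=e^\lambda P^2.\tag{2}$$

Call $\alpha\in\Delta_+$ *reflectable* if the following hold:

* $\operatorname{mult}\alpha=1$;
* there is an $\mathfrak{sl}_2$-triple $e_\alpha\in\mathfrak g_\alpha$, $\alpha^\vee\in\mathfrak h$, $f\in\mathfrak g_{-\alpha}$ with $\operatorname{ad}e_\alpha$ and $\operatorname{ad}f$ locally nilpotent;
* the reflection $s:\mu\mapsto\mu-\mu(\alpha^\vee)\alpha$ preserves $\Delta_+\setminus\{\alpha\}$.

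Simple roots of a Kac–Moody algebra are reflectable. Write $s\cdot\mu=s\mu-\alpha$.

**Proposition 4.** *If $\alpha$ is reflectable, then for all $\lambda,\nu\in\mathfrak h^*$*
$$a(\lambda,\nu)\le a(s\cdot\lambda,\,s\cdot\nu)+2\,a(\lambda,\,s\cdot\nu).$$

*Proof.* The automorphism $\tau=\exp(\operatorname{ad}f)\exp(-\operatorname{ad}e_\alpha)\exp(\operatorname{ad}f)$ acts on $\mathfrak h$ as $s$, so $s$ preserves root multiplicities. Write $R=(1-e^{-\alpha})R'$ and $P'=1/R'$. Then $R'$ and $P'$ are $s$-invariant, and
$$R=-e^{-\alpha}s(R).\tag{3}$$

We first justify the products of series used below. The function $\deg'\mu=\deg\mu+\deg s\mu$ is $s$-invariant, vanishes on $\alpha$, and exceeds $\deg$ on $\Delta_+\setminus\{\alpha\}$. Consider the ring of series that have, for each $t$, only finitely many terms with $\deg'\ge t$. It contains $R$, $R'$, $P'$ and $e^{\pm\alpha}$. The series on whose support $\deg'$ is bounded above form a module over this ring, compatibly with the action of $s$. All the characters below lie in this module.

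*Step 1: localization.* Since $\operatorname{ad}f$ is locally nilpotent, the powers of $f$ form an Ore set in $U(\mathfrak g)$; see [M, Lemma 4.2]. The localization $V\mapsto V_f$ is an exact functor on weight modules. As a $\mathbb C[f]$-module, $V_f$ is $\mathbb C[f,f^{-1}]\otimes_{\mathbb C[f]}V$.

By the PBW theorem, $M(\lambda)$ is free over $\mathbb C[f]$ on a space of character $e^\lambda P'$. Hence $M(\lambda)_f$ has finite-dimensional weight spaces, and
$$s\big(\operatorname{ch}M(\lambda)_f-\operatorname{ch}M(\lambda)\big)=s\Big(e^\lambda P'\sum_{k\ge1}e^{k\alpha}\Big)=\operatorname{ch}M(s\cdot\lambda).\tag{4}$$

Let $V$ be a subquotient of $M(\lambda)$. By exactness, $V_f$ has finite-dimensional weight spaces. Let $\Gamma V$ be the kernel of $V\to V_f$, and let $TV$ be its cokernel with the action twisted by $\tau$.

Both $e_\alpha$ and $f$ act locally nilpotently on $\Gamma V$, so $\operatorname{ch}\Gamma V$ is $s$-invariant. Therefore
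$$\operatorname{ch}TV-\operatorname{ch}\Gamma V=s(\operatorname{ch}V_f-\operatorname{ch}V).\tag{5}$$
Since $f$ is bijective on $V_f$, we have $(1-e^{-\alpha})\operatorname{ch}V_f=0$, and so $R\operatorname{ch}V_f=0$. Multiplying (5) by $R$ and using (3) gives
$$R\operatorname{ch}TV-R\operatorname{ch}\Gamma V=e^{-\alpha}s(N_V).\tag{6}$$

*Step 2: summing over a filtration.* Take a local composition series of $M(\lambda)$ for $t=\deg\nu$, with factors $V_1,\dots,V_k$. For each $j$ we have $a(V_j,\nu)=|N_{V_j}[\nu]|$, because either $V_j$ is simple or both sides vanish.

The right side of (5) is additive in exact sequences. Together with (4), this gives
$$\sum_j\operatorname{ch}TV_j=\operatorname{ch}M(s\cdot\lambda)+\sum_j\operatorname{ch}\Gamma V_j.\tag{7}$$
In particular each $TV_j$ lies in $\mathcal O$. By (6),
$$N_{V_j}[\nu]=N_{TV_j}[s\cdot\nu]-N_{\Gamma V_j}[s\cdot\nu].$$
Using (1) and then (7), we obtain
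$$a(\lambda,\nu)\le\sum_j\big(a(TV_j,s\cdot\nu)+a(\Gamma V_j,s\cdot\nu)\big)=a(s\cdot\lambda,s\cdot\nu)+2\sum_ja(\Gamma V_j,s\cdot\nu).$$
Since $\Gamma V_j\subset V_j$, the last sum is at most $a(\lambda,s\cdot\nu)$. ∎

## 3. Iterating the inequality

In this section $\mathfrak g$ is any Kac–Moody algebra, and $w\cdot\mu=w(\mu+\rho)-\rho$. For $\mu,\mu'\in\mathfrak h^*_{\mathbb R}$, write $\mu\le\mu'$ if $\mu'-\mu\in\sum_i\mathbb R_{\ge0}\alpha_i$. For $h\in\mathcal C$, let $P(h)\in[1,\infty]$ be the value of the positive series $P$. It is finite when $h\in Y\cap\mathcal C$.

Fix $\lambda$ and put $b(\beta)=a(\lambda,\lambda-\beta)$. By (1), $b(\beta)$ bounds $[M(\lambda):L(\lambda-\beta)]$, and it bounds $|c_V(\beta)|$ for every subquotient $V$ of $M(\lambda)$.

Let $\xi\in\mathfrak h_{\mathbb R}^*$ be the real part of $\lambda+\rho$. Choose $\Lambda\in\mathfrak h^*_{\mathbb R}$ with
$$\Lambda(\alpha_i^\vee)=1+\max\big(0,\lceil\xi(\alpha_i^\vee)\rceil\big).$$
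Then $\Lambda$ is integral, and for all $i$
$$\Lambda(\alpha_i^\vee)\ge1,\qquad 1\le(\Lambda-\xi)(\alpha_i^\vee)\le2m(\lambda).\tag{8}$$
For $w\in W$ define
$$\gamma_w(\beta)=\Lambda-w(\Lambda-\beta).$$

**Proposition 5.** *Suppose $b(\beta)\ne0$. Then for all $w\in W$ and $h\in\mathcal C$*
$$\gamma_w(\beta)\in Q_+,\qquad b(\beta)\le P(h)^3\,e^{\gamma_w(\beta)(h)}.$$

*Proof.* Apply Proposition 4 repeatedly along a reduced word for $w$, keeping the larger of the two values of $a$ at each step. This gives an element $x\le w$ in the Bruhat order with
$$b(\beta)\le3^{\ell(w)}\,a\big(x\cdot\lambda,\ w\cdot(\lambda-\beta)\big).$$
Put $\kappa=x\cdot\lambda-w\cdot(\lambda-\beta)$. By (2), $\kappa\in Q_+$ and
$$b(\beta)\le3^{\ell(w)}P(h)^2e^{\kappa(h)}.\tag{9}$$
Since $\kappa$ is real, $\kappa=x\xi-w\xi+w\beta$.

For any dominant $\eta\in\mathfrak h_{\mathbb R}^*$, the relation $x\le w$ implies $w\eta\le x\eta\le\eta$. By (8), both $\Lambda'=\Lambda-\rho$ and $\Lambda'-\xi$ are dominant. Hence
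$$x\xi-w\xi\le x\Lambda'-w\Lambda'\le\Lambda'-w\Lambda'.$$
It follows that
$$0\le\kappa+(\rho-w\rho)\le\gamma_w(\beta).\tag{10}$$
As $\Lambda$ is integral, $\gamma_w(\beta)$ lies in the root lattice. So it lies in $Q_+$.

The element $\rho-w\rho$ is the sum of the $\ell(w)$ distinct roots in $\Delta_+\cap w(-\Delta_+)$. For $y>0$ we have $e^y/(1-e^{-y})\ge4$. Taking the product over these roots, with $y=\alpha(h)$, gives
$$3^{\ell(w)}\le P(h)\,e^{(\rho-w\rho)(h)}.$$
Combine this with (9) and (10). ∎

For later use, note that
$$\beta(w^{-1}h)=\gamma_w(\beta)(h)-(\Lambda-w\Lambda)(h).\tag{11}$$

### Proof of Theorem 2

*Convergence.* Let $h\in Y^\circ\cap\mathcal C$ and $w\in W$. Choose $\varepsilon>0$ with $h'=h-\varepsilon\rho^\vee\in Y\cap\mathcal C$. If $b(\beta)\neq0$, then Proposition 5 at $h'$ and (11) give
$$b(\beta)e^{-\beta(w^{-1}h)}\le e^{(\Lambda-w\Lambda)(h)}P(h')^3\,e^{-\varepsilon\operatorname{ht}\gamma_w(\beta)}.$$
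The map $\gamma_w$ embeds the support of $b$ in $Q_+$. Therefore $\sum_\beta b(\beta)e^{-\beta}$ converges at $w^{-1}h$.

Since $Y\subset X$, the set $W(Y^\circ\cap\mathcal C)$ is the complement in $Y^\circ$ of the real root hyperplanes, so it is dense in $Y^\circ$. By (E1) and (E2), the series $\sum_\beta b(\beta)e^{-\beta}$ converges absolutely and locally uniformly on $\mathcal Y$. Hence so does $N_V$.

*Poles.* The product $R$ converges locally uniformly on $\mathcal Y$. Every positive integer multiple of a positive imaginary root is a root [K, Proposition 5.5]. So such a root is positive on $Y$, and its factor in $R$ does not vanish on $\mathcal Y$. Positive real roots have multiplicity one and are pairwise non-proportional. Thus $R$ has simple zeros along the stated hyperplanes and no others.

*Integrability.* Let $V$ have highest weight $\lambda$. If $V$ is integrable, its character is $W$-invariant. It then converges on $W(Y^\circ\cap\mathcal C)$, and hence on $\mathcal Y$.

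The converse adapts the argument of [GK]. Suppose the continuation is holomorphic on $\mathcal Y$. Then $e^{-\lambda}N_V/R$ is a holomorphic function of the variables $z_i=e^{-\alpha_i}$ on a connected Reinhardt domain, the image of $\mathcal Y$. Its Laurent series converges absolutely on the whole domain, and by uniqueness it equals $e^{-\lambda}\operatorname{ch}V$.

For each $i$, the $W$-invariant open set $Y^\circ$ contains a point where $\alpha_i<0$. Convergence at that point forces $V_{\lambda-k\alpha_i}=0$ for large $k$. So $V$ is integrable by [K, Lemma 3.4]. ∎

## 4. An estimate for the partition function

In §§4 and 5, $A$ is symmetrizable. Choose the invariant form to be real on $\mathfrak h_{\mathbb R}^*$, with
$$(\mu,\alpha_i)=d_i\,\mu(\alpha_i^\vee),\qquad d_i\in\mathbb Z_{>0}.$$
Then $B_{ij}=(\alpha_i,\alpha_j)$ is an integer. Put $d=\max_{i,j}|B_{ij}|$. Write $i\sim j$ if $i\ne j$ and $B_{ij}\ne0$. For $S\subset I$, write $j\sim S$ if $j\notin S$ and $j\sim i$ for some $i\in S$. The constants $C_0,C_1,C_2$ below depend only on $A$.

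**Lemma 6.** *Let $r\ge1$, and let $\gamma=\sum_i\gamma_i\alpha_i\in Q_+$ satisfy*
$$\gamma_i\le r^2,\qquad\gamma_i\,|(\gamma,\alpha_i)|\le r^2\qquad(i\in I).$$
*Then there is $h\in\mathcal C$ with $\gamma(h)\le C_0r$ and $\log P(h)\le C_0r$.*

*Proof.* *Step 1: large coordinates lie on affine subdiagrams.* If $i\sim j$, then $(\gamma,\alpha_j)\le d\gamma_j-\gamma_i$. Multiplying by $\gamma_j$ gives
$$\gamma_i\gamma_j\le r^2+d\gamma_j^2.\tag{12}$$

Let $S$ be a connected component of the subdiagram $\{i:\gamma_i>r\}$, and put $u_S=\max_{i\in S}\gamma_i$. For adjacent $i,j\in S$, (12) gives $\gamma_i\le(1+d)\gamma_j$. Hence $u_S\le(1+d)^n\gamma_i$ for every $i\in S$.

If $j\sim S$, then $\gamma_j\le r$. Applying (12) to $j$ and a neighbour $i\in S$ gives
$$\gamma_j\,u_S\le(1+d)^{n+1}r^2\qquad(j\sim S).\tag{13}$$
For $i\in S$ we have $|(\gamma,\alpha_i)|\le r$, and therefore
$$\Big|\sum_{k\in S}B_{ik}\gamma_k\Big|\le(1+nd)\,r.\tag{14}$$

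Suppose $S$ is not of affine type. By [K, Theorem 4.3], the matrix $B_S=(B_{ik})_{i,k\in S}$ has no nonzero null vector with nonnegative entries. By compactness, there is $c>0$ with $\|B_Sv\|_\infty\ge c\|v\|_\infty$ for all nonnegative vectors $v$. There are only finitely many subdiagrams, so (14) gives $u_S\le C_1r$, where we take $C_1\ge1$.

Let $\mathcal S$ be the set of components of affine type, and let $J$ be their union, which may be empty. We have shown that
$$\gamma_j\le C_1r\qquad(j\notin J).\tag{15}$$

*Step 2: choice of $h$.* For $S\in\mathcal S$ and $i\in S$, prescribe
$$\alpha_i(h)=\varepsilon_S:=r/u_S.$$
For a $Q_+$-graded space $E$, write $|E|=\sum_\beta(\dim E_\beta)e^{-\beta(h)}$.

Let $\mathfrak n_S$ be the subalgebra generated by the Chevalley generators $e_i$, $i\in S$. It is the positive part of an affine algebra, so its components of fixed height have bounded dimension [K, Chapters 7–8]. For $\varepsilon>0$,
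$$-\sum_{k\ge1}\log(1-e^{-k\varepsilon})=\sum_{l\ge1}\frac1{l(e^{l\varepsilon}-1)}\le\frac{\pi^2}{6\varepsilon}.$$
By the PBW theorem, it follows that
$$p_S:=\log|U(\mathfrak n_S)|\le C_2/\varepsilon_S=C_2u_S/r.\tag{16}$$
The number $p_S$ depends only on the values already prescribed. For $j\notin J$, prescribe
$$\alpha_j(h)=\log(2n)+\sum_{S\in\mathcal S,\ j\sim S}p_S.$$
The simple roots are linearly independent, so there is $h\in\mathcal C$ with all these values. By (13), (15) and (16),
$$\gamma(h)\le nr+nC_1\log(2n)\,r+n^2C_2(1+d)^{n+1}r.$$

*Step 3: the bound on $P(h)$.* The algebras $\mathfrak n_S$, $S\in\mathcal S$, commute with one another. Let $\mathfrak n_J$ be their direct sum, and put
$$Z=\sum_{j\notin J}\operatorname{ad}U(\mathfrak n_J)\,e_j.$$
For $j\notin J$, the algebra $\mathfrak n_S$ commutes with $e_j$ unless $j\sim S$. Hence
$$|Z|\le\sum_{j\notin J}e^{-\alpha_j(h)}\prod_{S\in\mathcal S,\ j\sim S}e^{p_S}\le\frac12.$$

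The subspace $\sum_{k\ge0}Z^k\,U(\mathfrak n_J)$ of $U(\mathfrak n_+)$ contains $1$. It is stable under left multiplication by every $e_i$, because $e_i\in Z$ for $i\notin J$ and $[e_i,Z]\subset Z$ for $i\in J$. So it equals $U(\mathfrak n_+)$, and
$$P(h)=|U(\mathfrak n_+)|\le\sum_{k\ge0}|Z|^k\prod_{S\in\mathcal S}e^{p_S}\le2\prod_{S\in\mathcal S}e^{p_S}.$$
Since $u_S\le r^2$, (16) gives $\log P(h)\le\log2+nC_2r$. ∎

## 5. Proof of Theorem 1

Keep the notation of §3.

**Part (b).** It suffices to bound $b(\beta)$. Since $b(0)=1$, assume $\beta\ne0$ and $b(\beta)\ne0$.

There is a composition factor $L(\mu)$ of $M(\lambda)$ with $N_{L(\mu)}[\lambda-\beta]\ne0$. By the Casimir identity [K, §9.8], the three weights $\lambda+\rho$, $\mu+\rho$ and $\lambda+\rho-\beta$ have the same square. Taking real parts gives
$$(\beta,\beta)=2(\xi,\beta).\tag{17}$$

By Proposition 5, $\gamma_w(\beta)\in Q_+$ for all $w$. Choose $w$ for which $\gamma=\gamma_w(\beta)$ has minimal height. Then
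$$\eta=\Lambda-\gamma=w(\Lambda-\beta)$$
is dominant, because $\gamma_{s_iw}(\beta)=\gamma+\eta(\alpha_i^\vee)\alpha_i$.

By $W$-invariance of the form and (17),
$$(\Lambda+\eta,\gamma)=(\Lambda,\Lambda)-(\eta,\eta)=2(\Lambda,\beta)-(\beta,\beta)=2(\Lambda-\xi,\beta).$$
By (8), this number can be written as $r^2$ with $r\ge1$ and
$$r^2\le4d\,m(\lambda)\operatorname{ht}\beta.\tag{18}$$

Write $\gamma=\sum_i\gamma_i\alpha_i$, so that $r^2=\sum_i\gamma_i\,(\Lambda+\eta,\alpha_i)$. Since $(\Lambda,\alpha_i)\ge1$ and $(\eta,\alpha_i)\ge0$, we have
$$(\Lambda+\eta,\alpha_i)\ge\max\big(1,\ |(\Lambda-\eta,\alpha_i)|\big)=\max\big(1,\ |(\gamma,\alpha_i)|\big).$$
Thus $\gamma$ and $r$ satisfy the hypotheses of Lemma 6. For the element $h$ provided by that lemma, Proposition 5 gives
$$b(\beta)\le P(h)^3e^{\gamma(h)}\le e^{4C_0r}.$$
With (18), this yields
$$b(\beta)\le\exp\Big(C\sqrt{m(\lambda)\operatorname{ht}\beta}\Big),\qquad C=8C_0\sqrt d.\tag{19}$$

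**Part (a).** Let $h\in X^\circ$. For small $\varepsilon>0$ we can write $h-\varepsilon\rho^\vee=w^{-1}h'$ with $w\in W$ and $h'\in\overline{\mathcal C}$. If $b(\beta)\ne0$, then $\gamma_w(\beta)(h')\ge0$ by Proposition 5. So (11) gives
$$\beta(h)\ge\varepsilon\operatorname{ht}\beta-(\Lambda-w\Lambda)(h').$$
The last term does not depend on $\beta$. The number of $\beta\in Q_+$ of height $k$ is polynomial in $k$. Hence (19) implies $\sum_\beta b(\beta)e^{-\beta(h)}<\infty$.

By (E1), $N_V$ converges absolutely and locally uniformly on $\mathcal X$. This applies in particular to $R=N_{L(0)}$, which is therefore a nonzero holomorphic function on the connected domain $\mathcal X$. The quotient $N_V/R$ is meromorphic on $\mathcal X$ and agrees with $\operatorname{ch}V$ on the initial domain of convergence. ∎

## 6. Proof of Theorem 3

Let $\mathfrak g$ be the even part of $\widehat{\mathfrak s}$, and let $\mathfrak h=\mathfrak t\oplus\mathbb CK\oplus\mathbb CD$. Choose $x\in\mathfrak t$ on which all positive roots of $\mathfrak s$ have positive real part. Put $h_0=x+kD$ with $k$ a large positive number.

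Then all positive roots of $\widehat{\mathfrak s}$, even and odd, have positive degree, and only finitely many have degree below a given bound. So §2 applies to $\mathfrak g$, with $R=R_{\bar0}$, and Verma modules over $\widehat{\mathfrak s}$ restrict to objects of $\mathcal O$.

The Lie algebra $\mathfrak s_{\bar0}$ is reductive. The following roots of $\mathfrak g$ are reflectable: the simple roots of $\mathfrak s_{\bar0}$, and the roots $\delta-\theta$ with $\theta$ the highest root of a simple ideal of $\mathfrak s_{\bar0}$. Indeed, each is a simple root of the affinization of one simple ideal, and its reflection fixes $\delta$ and the roots of the other ideals. Let $W$ be the group generated by these reflections. It preserves $\Omega$.

Put
$$\Omega_+=\{h\in\Omega:\operatorname{Re}\alpha(h)>0\text{ for all even positive roots }\alpha\}.$$
Consider the coordinates $\operatorname{Re}\alpha(h)/\operatorname{Re}\delta(h)$, where $\alpha$ runs over the simple roots of $\mathfrak s_{\bar0}$. In these coordinates $W$ acts as the affine Weyl group of $[\mathfrak s_{\bar0},\mathfrak s_{\bar0}]$, and $\Omega_+$ is the preimage of the open fundamental alcove. Hence $W\Omega_+$ is dense in $\Omega$.

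Define
$$F_\lambda(h)=\sum_\nu a(\lambda,\nu)\,|e^{\nu(h)}|,$$
where $a$ refers to $\mathfrak g$. Call $h\in\Omega$ *good* if there are $c>0$ and finitely many $h_j\in\Omega$ such that
$$F_\lambda(h)\le c\sum_j|e^{\lambda(h_j)}|\qquad\text{for all }\lambda\in\mathfrak h^*.\tag{20}$$
The good points have three properties.

1. Every $h\in\Omega_+$ is good. This follows from (2), since $P$ converges absolutely on $\Omega_+$.
2. If $h$ is good and $s$ is the reflection in one of the reflectable roots $\alpha$ above, then $sh$ is good. Indeed, Proposition 4 gives
$$F_\lambda(sh)\le|e^{\alpha(h)}|\big(F_{s\cdot\lambda}(h)+2F_\lambda(h)\big),$$
and $(s\cdot\lambda)(h_j)=\lambda(sh_j)-\alpha(h_j)$. So the points $h_j$ and $sh_j$ serve for $sh$.
3. The good points form a convex set, since $F_\lambda(th+(1-t)h')\le F_\lambda(h)+F_\lambda(h')$ for $0\le t\le1$.

By (E2), every point of $\Omega$ is good.

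Write $\prod(1+e^{-\beta})=\sum_\gamma q(\gamma)e^{-\gamma}$, where the product is over the odd positive roots, counted with multiplicity. These roots lie in finitely many progressions $\beta+\mathbb Z_{\ge0}\delta$ and have bounded multiplicities. So this series converges absolutely on all of $\Omega$.

By the PBW theorem, the Verma module $\widehat M(\lambda)$ over $\widehat{\mathfrak s}$ has character $\sum_\gamma q(\gamma)\operatorname{ch}M(\lambda-\gamma)$. Only finitely many terms contribute in degrees above any given bound, so
$$a(\widehat M(\lambda),\nu)=\sum_\gamma q(\gamma)\,a(\lambda-\gamma,\nu).$$
Let $U$ be any $\mathfrak g$-subquotient of $\widehat M(\lambda)$, and let $h\in\Omega$. By (1) and (20),
$$\sum_\nu\big|N_U[\nu]\,e^{\nu(h)}\big|\le\sum_\gamma q(\gamma)F_{\lambda-\gamma}(h)\le c\sum_j|e^{\lambda(h_j)}|\sum_\gamma q(\gamma)|e^{-\gamma(h_j)}|<\infty.$$
Apply this to $U=V_{\bar0}$ and $U=V_{\bar1}$, take the sum and the difference, and use (E1). This proves the convergence statement.

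The series $\operatorname{ch}V$ and $\operatorname{sch}V$ converge on $\Omega_+$, because $\operatorname{ch}\widehat M(\lambda)$ does. Division by $R_{\bar0}$ therefore gives their continuations to $\Omega$. The zeros of $R_{\bar0}$ in $\Omega$ are simple and lie along the stated hyperplanes. ∎

## 7. Sharpness of the growth bound

**Proposition 7.**

*(a) Let $A$ be indecomposable, symmetrizable and of indefinite type. There is $c>0$ with the following property. For every $m\ge2$ there are triples $(\lambda,V,\beta)$, with $V$ a quotient of $M(\lambda)$, $m(\lambda)\le m$ and $\operatorname{ht}\beta$ arbitrarily large, such that*
$$|c_V(\beta)|\ge\exp\big(c\sqrt{m\operatorname{ht}\beta}\big).$$

*(b) For $\widehat{\mathfrak{sl}}_2$ and every critical weight $\lambda$, there is a single quotient $V$ of $M(\lambda)$ with*
$$\limsup_{N\to\infty}\ N^{-1/2}\log|c_V(N\delta)|>0.$$

*Proof.* (a) Normalize the form as in §4. Choose a positive imaginary root $\alpha$ with $(\alpha,\alpha)=-p<0$ [K, Theorem 5.6]. The Lie algebra $\bigoplus_{k\ge1}\mathfrak g_{k\alpha}$ is free on homogeneous generators [K, Corollary 11.12]. It is infinite-dimensional, so it has at least two generators. By Witt's formula, there is $c_1>0$ with $\operatorname{mult}(k\alpha)\ge e^{c_1k}$ for infinitely many $k$.

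The orbit $W\alpha\subset\Delta_+$ is infinite. Otherwise its sum would be a nonzero nonnegative null vector of $A$. A simple reflection multiplies the value of $(\rho,\cdot)$ on this orbit by at most a constant $c_2$. So for each large $k$ as above there is $\alpha'\in W\alpha$ with
$$kp/m<(\rho,\alpha')\le c_2kp/m.$$
Put
$$\beta=k\alpha',\qquad t=\frac{(\beta,\beta)}{2(\rho,\beta)},\qquad\lambda=(t-1)\rho.$$
Then $-m/2<t<0$, so $m(\lambda)=1-t\le m$. Moreover $2(\lambda+\rho,\beta)=(\beta,\beta)\ne0$.

Under this condition on a positive root $\beta$, Kac and Kazhdan [KK, Proposition 4.1] show that the singular vectors of weight $\lambda-\beta$ in $M(\lambda)$ form a space of dimension at least $\operatorname{mult}\beta$. Let $V$ be the quotient of $M(\lambda)$ by the submodule they generate. Then $-c_V(\beta)$ is the dimension of that space, so $|c_V(\beta)|\ge e^{c_1k}$. Finally,
$$k\le\operatorname{ht}\beta\le(\rho,\beta)\le c_2pk^2/m.$$
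This proves (a) with $c=c_1/\sqrt{c_2p}$.

(b) At the critical level, the Sugawara operators $S_{-k}$, $k\ge1$, commute with $[\mathfrak g,\mathfrak g]$ and with each other, and they lower weights by $k\delta$ [K, §12.8]. We need that $M(\lambda)$ is free over the polynomial ring $\mathbb C[S_{-1},S_{-3},\dots]$. This is known from the work of Feigin and Frenkel; we include a short proof.

Let $E,H,F$ be the standard basis of $\mathfrak{sl}_2$, and write $E_j=E\otimes t^j$, and similarly for $H$ and $F$. On the PBW graded module $\operatorname{gr}M(\lambda)=S(\mathfrak n_-)$, the operator $S_{-k}$ induces, up to a nonzero scalar, multiplication by
$$\sigma_k=2\sum_{j=1}^{k}E_{-j}F_{j-k}+\frac12\sum_{j=1}^{k-1}H_{-j}H_{j-k}.$$
The variables $E_{-j}$, $H_{-j}$, $F_{-j}$ correspond to positive roots of heights $2j-1$, $2j$, $2j+1$. Give each monomial a score equal to the sum of the squared heights of its variables.

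In each monomial of $\sigma_k$ the two heights add up to $2k$. So the unique monomial of least score in $\sigma_{2j-1}$ is $y_j=E_{-j}F_{1-j}$. The $y_j$ are pairwise coprime. Hence every monomial is uniquely a product of a monomial in the $y_j$ and a monomial divisible by no $y_j$.

By triangularity in each weight space, the monomials divisible by no $y_j$ form a basis of $S(\mathfrak n_-)$ over the polynomial ring $\mathbb C[\sigma_1,\sigma_3,\dots]$. Lifting this basis to $M(\lambda)$ proves freeness.

It follows that $V=M(\lambda)/\sum_{k\text{ odd}}S_{-k}M(\lambda)$ has numerator
$$N_V=e^\lambda\prod_{k\text{ odd}}(1-e^{-k\delta}).$$
In a partition of $N$ into odd parts, the number of parts has the parity of $N$. So there is no cancellation, and $|c_V(N\delta)|$ is the number of partitions of $N$ into distinct odd parts.

The $2^j$ subsets of $\{1,3,\dots,2j-1\}$ have sums at most $j^2$. Therefore $|c_V(N\delta)|\ge2^j/(j^2+1)$ for some $N\le j^2$. Letting $j\to\infty$ proves (b). ∎

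**Remark.** For non-symmetrizable $A$ we have proved continuation only to $\mathcal Y$. The passage from $\mathcal Y$ to $\mathcal X$ uses the Casimir identity (17), and we do not know whether Theorem 1(a) holds without symmetrizability.
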